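\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[]{A Short Proof That Interior H\"older and Gradient Estimates Fail
for the Subcritical Special Lagrangian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Li and Wang showed that, in every dimension $n\ge3$ and at every
subcritical phase, the oscillation of an entire real-analytic solution of the
special Lagrangian equation controls no interior modulus of continuity. We give
a short, self-contained proof. A screw symmetry reduces the verification of
their examples to one $3\times3$ determinant, whose factorization yields the
equation and its branch at the same time.
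\end{abstract}

\maketitle

\section{Introduction}

In the theory of calibrations of Harvey--Lawson \cite{HL}, the gradient graph
of a function $u$ on $\R^n$ is a special Lagrangian submanifold of $\C^n$, and
so minimizes volume, when
\begin{equation}\label{eq:SL}
F(D^2u):=\sum_{j=1}^n\arctan\lambda_j(D^2u)=\Theta
\end{equation}
for a constant $\Theta$. Here the $\lambda_j$ denote eigenvalues and $\arctan$
is the principal branch. The phase $\Theta$ is \textit{subcritical},
\textit{critical} or \textit{supercritical} according as $|\Theta|$ is less
than, equal to or greater than $(n-2)\pi/2$; see Yuan \cite{Yuan06}.

We write $[u]_{C^1(B_r)}=\|Du\|_{L^\infty(B_r)}$ and, for $0<\alpha<1$,
\[
[u]_{C^\alpha(B_r)}
=\sup_{p,q\in B_r,\ p\ne q}\frac{|u(p)-u(q)|}{|p-q|^\alpha}.
\]

The purpose of this note is to simplify the proof of the following theorem.

\begin{theorem}[Fan--Li--Wang \cite{FLW}]\label{thm:main}
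Let $n\ge3$ and $|\Theta|<(n-2)\pi/2$. There are real-analytic solutions
$u_1,u_2,\dots$ of \eqref{eq:SL} on all of $\R^n$ with
\[
\sup_{k\ge1}\osc_{B_1}u_k<\infty
\qquad\text{and}\qquad
\lim_{k\to\infty}[u_k]_{C^\alpha(B_r)}=\infty
\]
for all $\alpha\in(0,1]$ and $r\in(0,1)$. Furthermore, on no ball $B_r$,
$0<r<1$, do the $u_k$ share a modulus of continuity.
\end{theorem}

At critical and supercritical phases no such sequence exists, because
Warren--Yuan \cite{WY10} bounded the interior gradient in terms of the
oscillation. Interior Hessian estimates also hold in that range, by
\cite{WY10} in dimension three and by Wang--Yuan \cite{WY14} in general.

At subcritical phases, Nadirashvili--Vl\u{a}du\c{t} \cite{NV10} and Wang--Yuan
\cite{WY13} found viscosity solutions that are not $C^2$. Lipschitz solutions
that are not $C^1$ were then found by Mooney--Savin \cite{MS24} and
Mooney--Shankar \cite{MS25}. The question of a gradient estimate remained open
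until \cite{FLW}. Subsequently, Li--Wei \cite{LW} proved that for $n=3$ an
interior Lipschitz estimate does hold if $\osc_{B_1}u\le M<\sec\Theta$, and
they quoted the examples of \cite{FLW} to show that this threshold is sharp.

The solutions used below are those of \cite{FLW}, up to a reflection and with
a translation omitted, as in \cite{LW}. Each is a saddle in two variables whose
axes turn at speed $k$ along a third variable. As noted in \cite{FLW}, their
gradient graphs belong to families constructed by Joyce \cite{J01,J02}. What is
new here is the proof that they solve \eqref{eq:SL}, which is the substance of
the theorem. The only earlier proof we know is the one in \cite{FLW}. It uses a
list of identities for a rotating matrix to compute the three elementary
symmetric functions of the Hessian, and combines these to find
$\tan F(D^2u)$. A separate inequality for $\sigma_2(D^2u)$ then selects the
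branch.

Our idea is to keep $\det(I+iD^2u)$ in factored form instead of splitting it
into real and imaginary parts. By a screw symmetry, it is enough to work on one
horizontal plane, where the Hessian is a diagonal matrix with one extra row and
column. The determinant is then the determinant of the fixed saddle times a
scalar, and this scalar is one plus a sum of squares. Hence turning the saddle
does not change the phase, and no symmetric functions, matrix identities or
branch inequality are needed. The determinant form of \eqref{eq:SL} goes back
to \cite{HL}. Expanding along the extra row and column is the standard Schur
complement formula, used for Lagrangian angles by Rubinstein--Solomon
\cite{RS}; see also Tsai--Tsui--Wang \cite{TTW} for other solutions that are
quadratic in all variables but one. No result from the literature is used in
the proof.

\section{Proof of Theorem \ref{thm:main}}

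We compute the phase in dimension three, and then obtain the theorem by
comparing values at two points.

Given $|\theta|<\pi/2$, put
\[
a=\sec\theta+\tan\theta,\qquad b=\sec\theta-\tan\theta,\qquad
m=a+b=2\sec\theta.
\]
Then $a,b>0$ and $ab=1$. For an integer $k\ge1$, define on $\R^3$
\[
U_k(x,y,z)=\frac{aX^2-bY^2}{2},
\qquad\text{where}\quad X+iY=e^{-ikz}(x+iy).
\]

\begin{lemma}\label{lem:phase}
The function $U_k$ satisfies $F(D^2U_k)=\theta$ in $\R^3$.
\end{lemma}

\begin{proof}
The rigid motions $(x+iy,z)\mapsto(e^{ikt}(x+iy),z+t)$ preserve $X$ and $Y$,
hence $U_k$ and the eigenvalues of its Hessian. So we need only consider points
with $z=0$, where $(X,Y)=(x,y)$. From $X_z=kY$ and $Y_z=-kX$ we get
$\partial_zU_k=kmXY$ and $\partial_z^2U_k=k^2m(Y^2-X^2)$. Thus, at $z=0$,
\[
H:=D^2U_k=
\begin{pmatrix}
a&0&kmy\\
0&-b&kmx\\
kmy&kmx&k^2m(y^2-x^2)
\end{pmatrix}.
\]
Since $ab=1$, we have $m/(1+ia)=b-i$ and $m/(1-ib)=a+i$. Expanding the
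determinant therefore gives
\begin{align*}
\frac{\det(I+iH)}{(1+ia)(1-ib)}
&=1+ik^2m(y^2-x^2)+\frac{k^2m^2y^2}{1+ia}+\frac{k^2m^2x^2}{1-ib}\\
&=1+k^2m(ax^2+by^2)>0.
\end{align*}
Now $\det(I+iH)=\prod_j(1+i\lambda_j(H))$ has argument $F(H)$, and
$(1+ia)(1-ib)=2+2i\tan\theta$ has argument $\theta$. Hence
$F(H)-\theta\in2\pi\mathbb Z$. As $|F(H)-\theta|<3\pi/2+\pi/2$, it follows that
$F(H)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=\Theta/(n-2)$ and define the real-analytic functions
\[
u_k(x,y,z,w)=U_k(x,y,z)+\frac{\tan\theta}{2}|w|^2,
\qquad (x,y,z,w)\in\R^3\times\R^{n-3}.
\]
By Lemma \ref{lem:phase}, $F(D^2u_k)=\theta+(n-3)\theta=\Theta$ in $\R^n$.
Because $X^2+Y^2=x^2+y^2$ and $-b<\tan\theta<a$, we have $-b/2\le u_k\le a/2$
in $B_1$. So $\osc_{B_1}u_k\le\sec\theta$ for every $k$.

Fix $r\in(0,1)$. For $k>\pi/r$, the ball $B_r$ contains $p=(r/2,0,0,0)$ and
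$q_k=(r/2,0,\pi/(2k),0)$. At these points $(X,Y)$ equals $(r/2,0)$ and
$(0,-r/2)$, respectively, and so
\[
u_k(p)-u_k(q_k)=\frac{(a+b)r^2}{8}\ge\frac{r^2}{4},
\qquad\text{while}\qquad
|p-q_k|=\frac{\pi}{2k}\longrightarrow0.
\]
This excludes a common modulus of continuity on $B_r$. It also gives
\[
[u_k]_{C^\alpha(B_r)}\ge\frac{r^2}{4}\Bigl(\frac{2k}{\pi}\Bigr)^\alpha
\longrightarrow\infty
\]
for every $\alpha\in(0,1]$, where for $\alpha=1$ we use the mean value theorem.
\end{proof}

\bigskip
\noindent{\bf Disclosure on AI assistance.} This note was written by Claude,
an AI system.

\begin{thebibliography}{99}

\bibitem{FLW}
Z.~Fan, C.~Li and Z.~Wang, \emph{Failure of interior H\"older and gradient
estimates for the subcritical special Lagrangian equation}, arXiv:2609.01531
(2026).

\bibitem{HL}
R.~Harvey and H.~B.~Lawson, Jr., \emph{Calibrated geometries}, Acta Math.
\textbf{148} (1982), 47--157.

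\bibitem{J01}
D.~Joyce, \emph{Constructing special Lagrangian $m$-folds in $\C^m$ by
evolving quadrics}, Math. Ann. \textbf{320} (2001), 757--797.

\bibitem{J02}
D.~Joyce, \emph{Special Lagrangian $m$-folds in $\C^m$ with symmetries}, Duke
Math. J. \textbf{115} (2002), 1--51.

\bibitem{LW}
C.~Li and W.~Wei, \emph{Sharp small-height estimates for subcritical special
Lagrangian equations in dimension three}, arXiv:2610.01986 (2026).

\bibitem{MS24}
C.~Mooney and O.~Savin, \emph{Non $C^1$ solutions to the special Lagrangian
equation}, Duke Math. J. \textbf{173} (2024), 2929--2945.

\bibitem{MS25}
C.~Mooney and R.~Shankar, \emph{Semi-convex viscosity solutions of the special
Lagrangian equation}, arXiv:2510.17202 (2025).

\bibitem{NV10}
N.~Nadirashvili and S.~Vl\u{a}du\c{t}, \emph{Singular solution to special
Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{27} (2010), 1179--1188.

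\bibitem{RS}
Y.~A.~Rubinstein and J.~P.~Solomon, \emph{The degenerate special Lagrangian
equation}, Adv. Math. \textbf{310} (2017), 889--939.

\bibitem{TTW}
C.-J.~Tsai, M.-P.~Tsui and M.-T.~Wang, \emph{An ansatz for constructing
explicit solutions of Hessian equations}, arXiv:2506.17701 (2025).

\bibitem{WY13}
D.~Wang and Y.~Yuan, \emph{Singular solutions to special Lagrangian equations
with subcritical phases and minimal surface systems}, Amer. J. Math.
\textbf{135} (2013), 1157--1177.

\bibitem{WY14}
D.~Wang and Y.~Yuan, \emph{Hessian estimates for special Lagrangian equations
with critical and supercritical phases in general dimensions}, Amer. J. Math.
\textbf{136} (2014), 481--499.

\bibitem{WY10}
M.~Warren and Y.~Yuan, \emph{Hessian and gradient estimates for three
dimensional special Lagrangian equations with large phase}, Amer. J. Math.
\textbf{132} (2010), 751--770.

\bibitem{Yuan06}
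Y.~Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer.
Math. Soc. \textbf{134} (2006), 1355--1358.

\end{thebibliography}

\end{document}
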